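# Multi-breathers in the full discrete Klein-Gordon equation: instability count and phonon amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-breathers of the discrete Klein-Gordon equation assembled from well-separated copies of a nondegenerate primary breather. We make no Fourier truncation, and we assume neither weak coupling nor an even potential. We construct these solutions and compute their interaction eigenmodes with a relative error bound, for arbitrarily unequal spacings. If the primary breather is stable and its spectrum has definite Krein signature, we count all unstable Floquet multipliers by a sign rule. The required separation does not depend on the number of copies. If phonon bands of opposite signature overlap, the sign rule can fail: two breathers at distance $N$ can amplify the waves trapped between them, which produces order $N$ unstable multipliers with growth rates of order $1/N$. We give a scattering criterion for this instability and prove that it occurs in the Morse lattice.

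## 1. Introduction

Chains of coupled anharmonic oscillators have long served as models of crystal dislocations, Josephson arrays and DNA. A basic example is the discrete Klein-Gordon (DKG) equation

$$\ddot u_n=d(\Delta u)_n-f(u_n),\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1},\qquad f=V'. \tag{1}$$

Its breathers, or localized time-periodic solutions, were constructed by MacKay and Aubry [1] near the anti-continuum (AC) limit $d=0$. The stability of multi-site breathers near this limit was analyzed in [2, 3, 4]. Pelinovsky and Sakovich [5] treated configurations with holes for even potentials. In these works the configuration is fixed first, and $d$ is then taken small.

Parker, Cuevas-Maraver, Kevrekidis and Aceves [6] fix $d$ and place copies of a primary breather far apart. Following the multi-pulse theory of [7, 8], they reduce the small Floquet exponents to a tridiagonal matrix. Their theorems concern a projection of (1) onto finitely many Fourier modes, with $V$ even. They leave the full equation and asymmetric potentials open. Their remainder is set by the shortest gap, so it hides any gap more than $3/2$ times as long. Their theorems also locate only the exponents near zero, which does not decide spectral stability.

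We work with (1) itself, for any smooth potential with a nondegenerate minimum, and obtain the following.

1. Multi-breathers exist (Theorem 1), and every interaction eigenmode is given by an explicit matrix, up to a *relative* error (Theorem 2).
2. Under a Krein condition on the primary breather, there are no other instabilities. This gives an exact instability count for any number of copies (Theorem 3).
3. When bands overlap, a $2\times2$ reflection problem governs a second instability, with growth rates far larger than the interaction eigenmodes (Theorem 4).
4. In the Morse lattice, this instability occurs although both the primary breather and the interaction eigenmodes are stable (Corollary 2).

Gluing distant breathers by a contraction argument is not new; see Arioli and Koch [9] for FPU-type chains. Our contribution is the spectral theory. For stationary lattice patterns, related eigenvalue counts appear in [10]. We borrow the Combes–Thomas estimate [11], IMS localization [12], and the notion of a spectral point of definite type [13].

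The closest antecedents of Theorem 4 are the instabilities found by Marín and Aubry [14] for a breather on a *finite* chain, and the study of multi-channel phonon scattering in [15]. Amplification between two reflectors is also familiar from large bounded domains [16] and black hole lasers [17]. To our knowledge, it has not been established for multi-breathers on the infinite lattice.

Section 2 sets up the problem, and Section 3 contains the main theorems. Section 4 verifies their hypotheses in examples, and Section 5 lists open questions. The proofs of the spectral theorems are in the appendices.

## 2. Mathematical background

### 2.1. Breathers

Let $d>0$, and let $V$ be smooth with $V(0)=V'(0)=0$ and, after rescaling time, $V''(0)=1$. Fix a period $T=2\pi/\omega$ and put $e_k=e^{\mathrm ik\omega t}$. We treat two settings at once:

- the *general setting*, with set of harmonics $\mathbb K=\mathbb Z$ and $p=1$;
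- the *symmetric setting*, in which $V$ is even, $\mathbb K=2\mathbb Z+1$ and $p=2$.

The second describes solutions with $u(t+T/2)=-u(t)$. Let $Y^s$ be the closed span of $\{e_k\}_{k\in\mathbb K}$ in $H^s_{\rm per}[0,T]$, and let $X^s=\ell^2(\mathbb Z,Y^s)$. Unmarked norms and inner products are those of $Y^0$ or $X^0$, normalized so that the $e_k$ are orthonormal.

A breather is a real solution $u\in X^2$ of (1). By the equation, it lies in every $X^s$. All breathers below are even in $t$.

### 2.2. Linearization

The function $e^{\lambda t}w$ solves the linearization about $u$ when $w$ is in the kernel of

$$L_u(\lambda)=(\partial_t+\lambda)^2+f'(u_n)-d\Delta:\ X^2\to X^0 .$$

If this kernel is nontrivial, we call $\lambda$ a *Floquet exponent*, and we call the dimension of the kernel its multiplicity. Exponents are defined modulo $\mathrm ip\omega$ and are symmetric about both axes. Their real parts are bounded in terms of $d$ and $\sup|f'(u)|$. The associated multiplier is $e^{\lambda T}$.

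The linearized equation has period $T/p$. Its evolution over this time is an invertible compact perturbation of the free evolution. Hence its spectrum off the unit circle consists of eigenvalues, namely the numbers $(-1)^{p-1}e^{\lambda T/p}$ with $\lambda$ an exponent off the imaginary axis. Thus $u$ is *spectrally stable* exactly when it has no exponent with $\operatorname{Re}\lambda>0$.

For bounded $\lambda$ and $\sup|u|$, we have the uniform estimate

$$\|w\|_{X^2}\le C\big(\|L_u(\lambda)w\|+\|w\|\big). \tag{2}$$

The Krein form [2, 18] is $\kappa_\nu(w)=\langle(\nu-\mathrm i\partial_t)w,w\rangle$ for $\nu\in\mathbb R$. Since $\operatorname{Im}\langle L_u(\lambda)w,w\rangle=2(\operatorname{Re}\lambda)\,\kappa_{\operatorname{Im}\lambda}(w)$,

$$L_u(\lambda)w=0,\quad \operatorname{Re}\lambda\ne0\quad\Longrightarrow\quad\kappa_{\operatorname{Im}\lambda}(w)=0. \tag{3}$$

### 2.3. Continuous spectrum

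The phonon band is $\Omega=[1,\sqrt{1+4d}]$. We say that the channel $k\in\mathbb K$ is *open* at $\nu$ if $|\nu+k\omega|\in\Omega$. Its *signature* is then the sign of $\nu+k\omega$.

The free operator $L_0(\lambda)$ is invertible unless $\lambda=\mathrm i\nu$ and some channel is open at $\nu$. Wherever it is invertible, its compact perturbation $L_u(\lambda)$ is Fredholm of index zero.

The bands *overlap* if channels of both signatures are open at the same $\nu$. This happens if and only if $\Omega$ contains an integer multiple of $p\omega/2$.

### 2.4. Spatial dynamics

The initial value problem in $n$ loses two time derivatives at each step, which is the reason for the truncation in [6]. The Green's function has no such defect. When $L_0(\lambda)$ is invertible, define $\zeta_k(\lambda)$ by

$$\zeta_k+\zeta_k^{-1}=2+\frac{1+(\lambda+\mathrm ik\omega)^2}{d},\qquad|\zeta_k|<1. \tag{4}$$

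Let $P_k$ be the projection onto $e_k$. Then $L_0(\lambda)^{-1}$ is the convolution operator $G_\lambda$ with kernel

$$G_\lambda(n)=\sum_{k\in\mathbb K}\gamma_k\zeta_k^{|n|}P_k,\qquad \gamma_k=\frac1{d(\zeta_k^{-1}-\zeta_k)}. \tag{5}$$

Since $\gamma_k=O(k^{-2})$, this kernel maps $Y^0$ into $Y^2$.

**Hypothesis 1.** $k\omega\notin\Omega$ for all $k\in\mathbb K$.

The numbers $\zeta_k(0)$ are then real. They are positive for harmonics below the band and negative for those above it. Put
$$\rho=\max\{|\zeta_k(0)|:k\in\mathbb K,\ k\neq0\}.$$
On functions that are odd in $t$, we have $\|G_0(n)\|\le C\rho^{|n|}$.

**Lemma 1.** *Let $L=\partial_t^2+b_n(t)-d\Delta$, with $b$ bounded, have an inverse $X^0\to X^2$ of norm at most $C_0$. Then*
$$\|L^{-1}(n,l)\|_{Y^0\to Y^2}\le2C_0e^{-\beta|n-l|},$$
*where $\beta>0$ depends only on $C_0$ and $d$. For even $b$, the same holds on the subspaces of functions even in $t$.*

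*Proof.* Conjugating by the bounded weight $e^{\beta\min(|n-l|,M)}$ changes $L$ by an operator of norm at most $2d(e^\beta-1)$. Choose $\beta$ so that this is at most $1/(2C_0)$, apply a Neumann series, and let $M\to\infty$. ∎

**Lemma 2.** *Assume Hypothesis 1, and let $D(n)$ be the distance from $n$ to a finite set $\{n_i\}\subset\mathbb Z$. For $\theta\in(0,1)$ with $\theta\neq\rho$,*

$$\sum_l\rho^{|n-l|}\theta^{D(l)}\le C\max(\theta,\rho)^{D(n)}. \tag{6}$$

*Suppose that $w=-G_0(aw)$, where $w$ is odd in $t$ with $\|w_n\|\le C$, and $a$ is even in $t$ with $\|a_n\|_\infty\le Cr^{D(n)}$ for some $r<1$. Then $\|w_n\|\le C'\rho^{D(n)}$. The constants do not depend on the set $\{n_i\}$.*

*Proof.* If $\theta>\rho$, use $D(l)\ge D(n)-|n-l|$. If $\theta<\rho$, use $\theta^{D(l)}\le\sum_i\theta^{|l-n_i|}$ and $\sum_i\rho^{|n-n_i|}\le2\rho^{D(n)}/(1-\rho)$. This proves (6).

Increase $r$ slightly so that none of its powers equals $\rho$. By (6), a bound $C\theta^{D(n)}$ for $\|w_n\|$ improves to $C\max(r\theta,\rho)^{D(n)}$. Starting from $\theta=1$, we reach $\rho$ in finitely many steps. ∎

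## 3. Multi-breathers

### 3.1. Primary breather

The next hypothesis is the untruncated counterpart of the transversality and nondegeneracy assumptions of [6].

**Hypothesis 2.** There is a breather $q$, even and nonconstant in $t$, with $\ker L_q(0)=\operatorname{span}\{\dot q\}$.

The operator $L_q(0)$ is then invertible on even functions, so $q$ continues smoothly in $\omega$. Let $y$ be the even solution of $L_q(0)y=-2\ddot q$, and set

$$K=\|\dot q\|^2+2\langle\dot y,\dot q\rangle. \tag{7}$$

Here $y=\omega\partial_\omega q$ at fixed phase $\omega t$. Moreover $K=\omega\,d\mathcal H/d\omega$, where $\mathcal H$ is the energy of the breather [19].

**Lemma 3.** *Under Hypotheses 1 and 2, the sequences $q,\dot q,\ddot q,y$ decay exponentially in $Y^2$, and $\|\dot q_n\|\le C\rho^{|n|}$. Suppose that $\rho$ is attained at only one positive harmonic $k_*$. Put $\zeta=\zeta_{k_*}(0)$ and $\psi=\sqrt2\sin(k_*\omega t)$. Then, for some $\rho_1<\rho$,*

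$$\dot q_n=\alpha_\pm\zeta^{|n|}\psi+O(\rho_1^{|n|})\quad(n\to\pm\infty), \tag{8}$$

*where*

$$\alpha_\pm=-\gamma_{k_*}(0)\sum_l\zeta^{\mp l}\big\langle(f'(q_l)-1)\dot q_l,\psi\big\rangle. \tag{9}$$

*Proof.* Suppose $(L_0(0)+a)w=h$, where $\|a_n\|_\infty\to0$ and $h$ decays exponentially. For large $M$, the operator $L_0(0)+a\mathbf 1_{|n|>M}$ is invertible, so $w$ decays exponentially by Lemma 1. Apply this first to $q$, with $a=f(q)/q-1$. Equation (1) then gives the decay of the derivatives of $q$, and the argument applies to $y$.

Let $F=(f'(q)-1)\dot q$, so that $\dot q=-G_0F$. Lemma 2 gives $\|\dot q_n\|\le C\rho^{|n|}$. Hence $\|F_l\|\le C(r\rho)^{|l|}$ for some $r<1$. On odd functions, $G_0(n)$ equals $\gamma_{k_*}\zeta^{|n|}\langle\cdot,\psi\rangle\psi$ up to a term with a faster exponential rate. As $n\to\pm\infty$, replacing $\zeta^{|n-l|}$ by $\zeta^{|n|\mp l}$ in the convolution costs $O((r\rho)^{|n|})$. This proves (8). ∎

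**Hypothesis 3.** The harmonic $k_*$ is unique, and $K\alpha_+\alpha_-\ne0$.

### 3.2. Existence

Choose centers $n_1<\dots<n_m$, and put
$$N_i=n_{i+1}-n_i,\qquad N=\min_i N_i,\qquad D(n)=\min_i|n-n_i|.$$
The copy $q^i_n(t)$ is either $q_{n-n_i}(t)$ or $q_{n-n_i}(t+T/2)$. If $V$ is even, we also allow the negatives of these. When $k_*$ is defined, let $\sigma_i=\pm1$ be the factor by which the chosen symmetry multiplies that harmonic.

From now on, $\eta$ denotes any bound of the form $Ce^{-\beta N}$ with $\beta>0$. **All constants are independent of $m$, of the distances $N_i$, and of the choice of copies.**

**Theorem 1.** *Assume Hypotheses 1 and 2. There are $N_*$, $r\in(0,1)$ and $\varepsilon>0$ such that, for $N\ge N_*$, equation (1) has a breather $u$, even in $t$, with*

$$\Big\|u_n-\sum_iq^i_n\Big\|_{Y^2}\le\eta\,r^{D(n)}. \tag{10}$$

*It is the only real even solution within distance $\varepsilon$ of $\sum_iq^i$ in $\ell^\infty(\mathbb Z,Y^2)$.*

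*Proof.* Put $x_i=n_i+\lfloor N_i/2\rfloor$ and $I_i=(x_{i-1},x_i]$, with $x_0=-\infty$ and $x_m=\infty$. Let $\chi_i$ be the indicator of $I_i$, modified as follows. On $|n-x_i|\le N/4$, set $(\chi_i,\chi_{i+1})=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ increases linearly from $0$ to $\pi/2$. Then $\sum_i\chi_i^2=1$ and $\sum_i\|[\Delta,\chi_i]w\|^2\le CN^{-2}\|w\|^2$.

Let $u^0=\sum_iq^i$. If $\sup|v-u^0|\le\eta$, then $|f'(v)-f'(q^i)|\le\eta$ on the support of $\chi_i$. Therefore, for every $\lambda$,

$$\Big(\sum_i\|L_{q^i}(\lambda)\chi_iw\|^2\Big)^{1/2}\le\|L_v(\lambda)w\|+\frac CN\|w\|. \tag{11}$$

The operators $L_{q^i}(0)$ are unitarily equivalent and bounded below on even functions. By (11), the self-adjoint operator $L_{u^0}(0)$ is uniformly invertible on even functions for large $N$. By (2) and Lemma 1, its inverse is also uniformly bounded from $Y^0$-valued to $Y^2$-valued sequences in the norms $\sup_nr^{-D(n)}\|w_n\|$, for $r\le1$ close to $1$.

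The residual $h=f(u^0)-\sum_if(q^i)$ satisfies
$$\|h_n\|\le C\sum_{j\ne i}\|q^j_n\|\le\eta\,r^{D(n)}\qquad(n\in I_i)$$
for a fixed $r<1$ close to $1$, because $|n-n_j|\ge\max(D(n),N/2)$ there. The correction $z=u-u^0$ must solve
$$z=-L_{u^0}(0)^{-1}\big[h+f(u^0+z)-f(u^0)-f'(u^0)z\big].$$
The nonlinear term is quadratically small, so this map is a contraction on a weighted ball of radius $\eta$. It is also a contraction on a ball of fixed small radius with $r=1$, which gives uniqueness. ∎

### 3.3. Spectral stability

Define

$$b_i=\sigma_i\sigma_{i+1}\,d\,(1-\zeta^2)\,\alpha_+\alpha_-\,\zeta^{N_i-1},\qquad
A=\begin{pmatrix}b_1&-b_1&&\\-b_1&b_1+b_2&-b_2&\\&\ddots&\ddots&\ddots\\&&-b_{m-1}&b_{m-1}\end{pmatrix}. \tag{12}$$

The quadratic form of $A$ is $\sum_i b_i|c_{i+1}-c_i|^2$. Under Hypothesis 3, $A$ therefore has a simple zero eigenvalue. Its other eigenvalues $\mu_1,\dots,\mu_{m-1}$ include as many positive numbers as the $b_i$ do.

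**Theorem 2.** *Assume Hypotheses 1–3. There are $\delta>0$ and $N_*$ such that, for $N\ge N_*$, the Floquet exponents of $u$ in $|\lambda|\le\delta$, listed with multiplicity, are $0,\pm\lambda_1,\dots,\pm\lambda_{m-1}$, where*

$$\lambda_j^2=-\frac{\mu_j}{K}\,e^{\varepsilon_j},\qquad\varepsilon_j\in\mathbb R,\quad|\varepsilon_j|\le m\eta. \tag{13}$$

*If all $b_i$ have the same sign, then $|\varepsilon_j|\le\eta$. For every $m$, the number of real pairs is $\#\{i:Kb_i<0\}$, and the other pairs are purely imaginary.*

The proof is in Appendix A. For a double breather, (13) reads $\lambda^2=-(2b_1/K)(1+O(\eta))$. The static harmonic does not appear in (12), even when it dominates the tail of $q$.

To control the rest of the spectrum, we need a condition on the primary breather alone.

**Hypothesis 4.** The bands do not overlap, and $q$ is spectrally stable. For each real $\nu\notin p\omega\mathbb Z$ with $\ker L_q(\mathrm i\nu)\neq\{0\}$, the form $\kappa_\nu$ is definite on this kernel. If a channel is open at $\nu$, the sign of the form is the signature of that channel.

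Internal modes, embedded eigenvalues of the correct signature, and band-edge resonances are all permitted.

**Theorem 3.** *Assume Hypotheses 1–4. There is $N_*$ such that, for every $m$ and all distances $N_i\ge N_*$, the multi-breather has exactly $\#\{i:Kb_i<0\}$ Floquet multipliers outside the unit circle, all of them real. In particular, it is spectrally stable if and only if*

$$\sigma_i\sigma_{i+1}\,K\alpha_+\alpha_-\,\zeta^{N_i-1}>0\qquad\text{for }i=1,\dots,m-1. \tag{14}$$

The proof is in Appendix B.

**Remark.** The hyperbolicity hypothesis of [6] says that no integer multiple of $\omega$ lies in $\Omega$. In the symmetric setting this already excludes overlap in our sense. That remains true after the two arcs of multipliers over the full period have merged at $-1$.

### 3.4. Overlapping bands

Let $\nu$ be such that $\nu+k_1\omega$ and $-(\nu+k_2\omega)$ lie in the interior of $\Omega$, with $k_1,k_2\in\mathbb K$. By Hypothesis 1, $\Omega$ is shorter than $p\omega$, so no other channel is open.

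Define $\zeta_k$, $\gamma_k$ and $G_\lambda$ at $\lambda=\mathrm i\nu$ as limits from $\operatorname{Re}\lambda>0$. We identify $\operatorname{span}\{e_{k_1},e_{k_2}\}$ with $\mathbb C^2$, and put
$$Z(\lambda)=\operatorname{diag}(\zeta_{k_1},\zeta_{k_2}).$$
This matrix is unitary at $\lambda=\mathrm i\nu$ and extends analytically across that point.

Let $a=f'(q)-1$, and let $\mathcal W$ be the space of $Y^0$-valued sequences with norm $\sup_n(1+|n|)^{-1}\|w_n\|$. The operator $G_{\mathrm i\nu}a$ maps $\mathcal W$ boundedly into $\ell^\infty(\mathbb Z,Y^2)$, so it is compact on $\mathcal W$. We call $\nu$ *regular* if $I+G_{\mathrm i\nu}a$ is injective, that is, if there is no purely outgoing solution.

For regular $\nu$, define the reflection matrices

$$R^\pm=B^\pm(I+G_{\mathrm i\nu}a)^{-1}U^\pm, \tag{15}$$

where, with all quantities evaluated at $\mathrm i\nu$,
$$(U^\pm c)_n=Z^{\mp n}c,\qquad(B^\pm w)_j=-\gamma_{k_j}\sum_l\zeta_{k_j}^{\mp l}\langle a_lw_l,e_{k_j}\rangle .$$
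By (5), the solution $w=(I+G_{\mathrm i\nu}a)^{-1}U^\pm c$ satisfies $w_n=Z^{-|n|}c+Z^{|n|}R^\pm c+o(1)$ as $n\to\pm\infty$.

The *round-trip gain* is
$$\Gamma(\nu)=\max_\Theta\ \operatorname{spr}(R^+\Theta R^-\Theta),$$
where $\operatorname{spr}$ is the spectral radius and $\Theta$ ranges over the diagonal unitary matrices.

**Theorem 4.** *Assume Hypotheses 1 and 2, and let $\nu_0$ be regular. Let $u$ be a double breather from Theorem 1, with any choice of copies.*

*(a) If $\Gamma(\nu_0)>1$, there is $C$ such that, for every sufficiently large $N$, $u$ has at least $N/C$ distinct multipliers $e^{\lambda T}$ with*
$$\frac1{CN}\le\operatorname{Re}\lambda\le\frac CN .$$

*(b) If $\Gamma(\nu_0)<1$, there is a fixed neighborhood of $\mathrm i\nu_0$ that contains no unstable exponent of $u$ for large $N$.*

The proof is in Appendix C.

## 4. Examples

We verify the hypotheses for single-site breathers. Here $d$ is small but fixed, and the configuration is chosen afterwards.

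Let $\phi$ be an even solution of $\ddot\phi+f(\phi)=0$ with minimal period $2\pi/\omega_0$, harmonics in $\mathbb K$, and Fourier coefficients $\hat\phi_k$. Assume that $k\omega_0\ne1$ for $k\in\mathbb K$. Assume also that $T'(E)\ne0$, where $T(E)$ is the period of the oscillator as a function of its energy. For $\omega=\omega_0+O(d)$, the implicit function theorem continues $\phi$, placed at site $0$, to a breather $q$ with $q_{-n}=q_n$ [1]. We identify the function spaces for different $\omega$ by rescaling time. Then $L_q(\lambda)$ is norm continuous in $(d,\lambda)$.

At $d=0$, the operator $L_q(\lambda)$ decouples. At site $0$ it is singular only for $\lambda\in\mathrm ip\omega_0\mathbb Z$. At the other sites it is singular only for $\lambda=\mathrm i(\pm1-k\omega_0)$ with $k\in\mathbb K$. The kernel at $\lambda=0$ is one-dimensional, and $K=-T/T'(E)$.

Hypotheses 1 and 2, and the condition $K\neq0$, therefore hold for small $d$. Lyapunov–Schmidt reduction onto $\dot q$ gives the scalar equation $\lambda^2(K+O(\lambda))=0$, uniformly in $d$. Thus zero is the only exponent of $q$ in a disc independent of $d$.

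For $n\ne0$, we have $q_n=O(d)$. Inverting $\partial_t^2+1$ in (1) gives $\|q_n\|_{Y^2}\le Cd(\|q_{n-1}\|_{Y^2}+\|q_{n+1}\|_{Y^2})$. Taking suprema over $|n|\ge l$ and using induction on $l$, we obtain

$$\|q_n\|_{Y^2}\le C(Cd)^{|n|},\qquad q_{\pm1}=d(\partial_t^2+1)^{-1}\phi+O(d^2). \tag{16}$$

Next, $\zeta_k(0)=d(1-k^2\omega_0^2)^{-1}(1+O(d))$. Suppose that

$$|1-k^2\omega_0^2|\text{ has a unique minimizer }k_*\text{ among positive }k\in\mathbb K,\quad\text{and}\quad\hat\phi_{k_*}\neq0. \tag{17}$$

By (16), the terms with $l\ne0$ in (9) sum to $O(d)$. Since $(f'(\phi)-1)\dot\phi=-(\partial_t^2+1)\dot\phi$, we get $\alpha_+=\alpha_-=\langle\dot\phi,\psi\rangle+O(d)$. So (17) implies Hypothesis 3 for small $d$.

### 4.1. Separated bands: sine-Gordon and hard $\phi^4$ potentials

**Corollary 1.** *Let $\omega=\omega_0$, and assume (17) and $2/(p\omega)\notin\mathbb Z$. For each sufficiently small $d>0$, Hypotheses 1–4 hold. Hence, for all $m$ and all $N_i\ge N_*(d)$, the number of unstable multipliers is*
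$$\#\big\{i:\ \sigma_i\sigma_{i+1}\,T'(E)\,(1-k_*^2\omega^2)^{N_i-1}>0\big\}.$$

*Proof.* Only Hypothesis 4 remains, and the bands do not overlap for small $d$. At $d=0$ the hypothesis holds with $\Omega=\{1\}$, and the proof of Lemma 4 in Appendix B applies unchanged.

By (2), both the inequality (B1) and the invertibility of $L_q(\lambda)$ survive small changes of $d$ and of the spectral parameter. Outside the disc found above, compactness and (3) then exclude exponents off the imaginary axis, and (B1) gives definiteness on the kernels. A channel can be open only near a value of $\nu$ at which it is open for $d=0$, so the signs agree. ∎

We always have $\hat\phi_1\ne0$, since $\phi$ is monotone on $[0,T/2]$. In the symmetric setting, the corollary gives the following stable configurations.

| Potential | Frequency | $k_*$ | Stable if and only if, for all $i$ |
|---|---|---|---|
| hard $\phi^4$, $f=u+u^3$ | $\omega>1$ | 1 | $\sigma_i\sigma_{i+1}=(-1)^{N_i-1}$ |
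| sine-Gordon, $f=\sin u$ | $1/\sqrt5<\omega<1$, $\omega\ne1/2$ | 1 | $\sigma_i\sigma_{i+1}=-1$ |
| sine-Gordon | $1/3<\omega<1/\sqrt5$ | 3 | $\sigma_i\sigma_{i+1}=(-1)^{N_i}$ |

The first two rows agree with the patterns computed in [6]. In the third, $\dot\phi$ is a multiple of a shifted Jacobi function $\operatorname{cn}$, whose odd harmonics are all nonzero. Dependence on the parity of $N_i$ thus arises when the slowest harmonic lies above the band, whether the potential is hard or soft. A related change of stability for soft potentials was found in [5].

### 4.2. Overlapping bands: Morse potential

In the general setting, let $\omega_0=2/j$ with $j$ odd, and take $\omega=\omega_0\sqrt{1+2d}$. Put
$$\xi_0=f''(0)\hat\phi_0,\qquad\xi_1=-\tfrac13f''(0)\hat\phi_j,\qquad\Lambda=\xi_0^2-\xi_1^2 .$$

**Corollary 2.** *Suppose that $\xi_1\ne0$, $\Lambda>-1$ and $\Lambda\ne1$. For each sufficiently small $d>0$, the primary breather is spectrally stable, while all double breathers of Theorem 1 with $N\ge N_*(d)$ are unstable as in Theorem 4(a).*

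*This applies to $V=\frac12(1-e^{-u})^2$ with $\omega=\frac23\sqrt{1+2d}$. In that case the interaction eigenmodes of the out-of-phase double breather are purely imaginary.*

*Proof.* Let $\nu_0=j\omega/2=\sqrt{1+2d}$. The open channels are $k_1=0$ and $k_2=-j$. For $\lambda=\mathrm i\nu_0+\epsilon$, the right sides of (4) in these channels are $\epsilon(\epsilon\pm2\mathrm i\nu_0)/d$. For small $\epsilon$ with $\operatorname{Re}\epsilon>0$, we have $\operatorname{Im}\zeta_0<0<\operatorname{Im}\zeta_{-j}$. In particular, $Z(\mathrm i\nu_0)=\operatorname{diag}(-\mathrm i,\mathrm i)$.

Let $d\to0$ and $\epsilon\to0$, with $\operatorname{Re}\epsilon>0$ or $\epsilon=0$. The map $z\mapsto z+z^{-1}$ is injective on the closed lower half-disc. Hence, along a subsequence, $Z\to\operatorname{diag}(z,-z)$ with $|z|\le1$. All other $\zeta_k$ are $O(d)$.

*Reduction to the sites $\pm1$.* Let $w+G_\lambda aw=U^+c$, where $c=0$ unless $\epsilon=0$. Then $w$ is bounded, and we write $\|w\|_*=\sup_n\|w_n\|$. The equation at site $0$ gives $\|w_0\|\le Cd\|w\|_*$, because the decoupled operator at that site is invertible at $\lambda=\mathrm i$.

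Put $\mathcal Z=\sum_k\zeta_kP_k$. For $n\geq1$, formula (5) gives
$$w_n=(Z^{-n}-Z^n)c+\mathcal Z^nw_0-\frac1d\sum_{l\ge1}g(n,l)a_lw_l,\qquad g(n,l)=\sum_k\frac{\zeta_k^{|n-l|}-\zeta_k^{n+l}}{\zeta_k^{-1}-\zeta_k}P_k .$$
Each quotient is a finite geometric sum, so $\|g(n,l)\|\le l$ and $g(n,1)=\mathcal Z^n$. With $\tilde a=f''(0)(\partial_t^2+1)^{-1}\phi$, estimate (16) yields

$$w_n=(Z^{-n}-Z^n)c-\mathcal Z^n\tilde aw_1+O(d)\|w\|_*,\qquad n\ge1. \tag{18}$$

The mirror formula, without the term in $c$, holds for $n\le-1$. Thus $\|w\|_*\le C(|c|+\|w_1\|+\|w_{-1}\|)$, and the components of $w_{\pm1}$ outside the two channels are $O(d)\|w\|_*$. The compression of $\tilde a$ to the two channels is
$$W=\begin{pmatrix}\xi_0&\xi_1\\\xi_1&\xi_0\end{pmatrix}.$$
After normalizing $|c|+\|w_1\|+\|w_{-1}\|=1$, the limiting equations are

$$(I+ZW)w_1=(Z^{-1}-Z)c,\qquad(I+ZW)w_{-1}=0,\qquad\det(I+ZW)=1-z^2\Lambda. \tag{19}$$

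*The gain.* At $\epsilon=0$ the determinant is $1+\Lambda\ne0$, so $\nu_0$ is regular for small $d$. By (18), $R^+c=-c-Ww_1+O(d)|c|$. The matrix $M=WZ$ satisfies $M^2=-\Lambda I$, and $Z^{-1}=-Z$. Therefore
$$R^+\to-(I+M)^{-1}(I-M)=-\frac{(1-\Lambda)I-2M}{1+\Lambda}.$$
Both diagonal entries of the limit have squared modulus $1+4\xi_1^2/(1+\Lambda)^2>1$. For small $d$ we can thus choose $\Theta$ with $\operatorname{tr}(R^+\Theta)>2$. Spatial symmetry gives $R^-=R^+$, so $\Gamma(\nu_0)\ge\operatorname{spr}(R^+\Theta)^2>1$.

*Stability of $q$.* Suppose that $q$ has unstable exponents along a sequence $d\to0$. They cannot approach zero. Modulo $\mathrm i\omega$, a subsequence therefore tends to $\mathrm i$, and (19) has a nonzero solution with $c=0$. So $z^2\Lambda=1$. Our assumptions force $\Lambda>1$, and hence $z$ is real with $|z|<1$.

Now $\mathcal Z^n$ and $g(n,l)$ decay exponentially in $n$ and $|n-l|$, uniformly in $d$. The error in (18) is then $O(d)$ in $X^0$ as well. The eigenfunctions converge in $X^0$ to the sequence with $w_0=0$ and $w_{\pm n}=Z^{n-1}w_{\pm1}$. By (2) and (3), this limit satisfies $\kappa_1(w)=0$.

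Both vectors $w_{\pm1}$ are multiples of $(z\xi_1,-1-z\xi_0)$, and the two channels carry weights $+1$ and $-1$ in $\kappa_1$. Hence
$$(1+z\xi_0)^2=z^2\xi_1^2=z^2\xi_0^2-1.$$
This gives $z\xi_0=-1$ and then $\xi_1=0$, a contradiction.

*The Morse potential.* Here $f''(0)=-3$ and
$$\phi=\log\frac{1-\sqrt{1-\omega_0^2}\,\cos\omega_0t}{\omega_0^2},\qquad E=\frac{1-\omega_0^2}2 .$$
For $\omega_0=2/3$, the coefficients are $\hat\phi_0=\log(15/8)$ and $\hat\phi_k=-5^{-k/2}/k$ for $k\ge1$. Thus $\xi_1\ne0$ and $\Lambda=9\log^2(15/8)-1/1125>1$. Condition (17) holds with $k_*=1$, and we have $\zeta>0$ and $K<0$. By Theorem 2, the interaction eigenmodes are imaginary when $\sigma_1\sigma_2=-1$. ∎

## 5. Conclusions and future directions

The Fourier truncation and the evenness assumption of [6] can both be removed. Under Hypotheses 1–4, the spectral stability of a well-separated multi-breather is decided by the slope of the energy and by the slowest oscillating harmonic of the primary breather. Corollary 2 shows that the condition on the bands cannot be dropped.

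Several questions remain. Theorem 4 treats two copies and leaves out the borderline case $\Gamma=1$. With more copies, the cavities between them are coupled by transmission. We have not made $N_*$ or the rate in $\eta$ explicit. Finally, our results concern spectral stability, which does not rule out the nonlinear resonances described in [18].

## Appendix A. Proof of Theorem 2

Write $L(\lambda)=L_u(\lambda)$, $L=L(0)$ and $a^u=f'(u)-1$. The idea is to cut the *exact* zero mode $\dot u$ into $m$ pieces. Every error in the reduced matrix at $\lambda=0$ then carries the size of the gap that produced it.

**Step 1. The zero mode in the gaps.** We have $\dot u=-G_0(a^u\dot u)$ and $\|a^u_n\|_\infty\le Cr^{D(n)}$. We may enlarge $r<1$, and we assume $r\ge\sqrt\rho$. Lemma 2 gives $\|\dot u_n\|\le C\rho^{D(n)}$.

At site $l$, the difference $a^u\dot u-\sum_i(f'(q^i)-1)\dot q^i$ is bounded by $\eta$, by (10). It is also bounded by $C(r\rho)^{D(l)}$. A weighted geometric mean of these two bounds is $\eta\,\theta^{D(l)}$ with $\theta<\rho$. By (6),
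$$\Big\|\dot u_n-\sum_i\dot q^i_n\Big\|\le\eta\,\rho^{D(n)}.$$
Together with (8), this gives

$$\dot u_{x_i}=(\tau_++\zeta\tau_-)\psi+O(\eta\rho^{N_i/2}),\qquad\dot u_{x_i+1}=(\zeta\tau_++\tau_-)\psi+O(\eta\rho^{N_i/2}), \tag{A1}$$

where $\tau_+=\sigma_i\alpha_+\zeta^{x_i-n_i}$ and $\tau_-=\sigma_{i+1}\alpha_-\zeta^{n_{i+1}-x_i-1}$.

**Step 2. Reduction.** Let $\varphi_i=\mathbf 1_{I_i}\dot u$ and $\Phi c=\sum_ic_i\varphi_i$ for $c\in\mathbb C^m$. The $\varphi_i$ are orthogonal, and $\|\varphi_i-\dot q^i\|_{X^1}\le\eta$. Put $c_i'=c_{i+1}-c_i$. Since $L\dot u=0$,

$$L\Phi c=\sum_{i=1}^{m-1}c_i'h_i,\qquad h_i=d\big(\dot u_{x_i}\mathbf 1_{\{x_i+1\}}-\dot u_{x_i+1}\mathbf 1_{\{x_i\}}\big). \tag{A2}$$

By Hypothesis 3, $|b_i|$ is a fixed positive multiple of $\rho^{N_i}$. Hence $\|L\Phi c\|^2\le C\sum_i|b_i||c_i'|^2$, and in particular $\|L\Phi\|\le\eta$.

Let $\Pi$ be the orthogonal projection onto $(\operatorname{ran}\Phi)^\perp$. For $w\in\Pi X^2$, Hypothesis 2 gives
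$$\|\chi_iw\|\le C\|L_{q^i}(0)\chi_iw\|+C|\langle w,\chi_i\dot q^i-\varphi_i\rangle| .$$
The functions $\chi_i\dot q^i-\varphi_i$ have norm at most $\eta$, and each site meets at most two of their supports. Summing squares and using (11) gives $\|w\|\le C\|Lw\|$. Also $\|(I-\Pi)Lw\|\le\eta\|w\|$. So the self-adjoint operator $\Pi L\Pi$ is uniformly invertible on $\Pi X^0$.

By (2), $S(\lambda)=(\Pi L(\lambda)\Pi)^{-1}\Pi$ is analytic and uniformly bounded on a fixed disc. On that disc, $\ker L(\lambda)$ is isomorphic to the kernel of the $m\times m$ matrix
$$\mathcal E(\lambda)=\Phi^*L(\lambda)\Phi-\Phi^*L(\lambda)S(\lambda)L(\lambda)\Phi .$$
Time reversal gives $\mathcal E(-\lambda)=\mathcal E(\lambda)$. Since $L(\lambda)^*=L(-\bar\lambda)$, we also have $\mathcal E(\lambda)^*=\mathcal E(\bar\lambda)$. Hence
$$\mathcal E(\lambda)=H+F(\lambda^2),\qquad H=H^*,\quad F(0)=0,\quad F(s)^*=F(\bar s),$$
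with $F$ analytic and uniformly bounded on a fixed disc.

**Step 3. The matrix $H$.** Let $h=L\Phi c$ and $g=G_0h$. The function $h$ is odd in $t$ and supported where $D\ge N/2-1$. Since $r^{D(n)}\rho^{|n-l|}\le r^{D(l)}\rho^{|n-l|/2}$, Young's inequality gives $\|r^Dg\|\le\eta\|h\|$. It follows that $\|a^ug\|+|\Phi^*g|\le\eta\|h\|$.

Because $Lg=h+a^ug$, we have $\Pi L\Pi g=\Pi h+O(\eta\|h\|)$. Therefore $S(0)h=G_0h+O(\eta\|h\|)$.

For $i\ne j$, we have $|\langle G_0h_i,h_j\rangle|\le C\rho^{(N-1)|i-j|}\|h_i\|\|h_j\|$. These cross terms contribute $O(\eta\|h\|^2)$ to $\langle G_0h,h\rangle$. By (A2),
$$\langle Hc,c\rangle=\sum_i|c_i'|^2\big(d\langle\dot u_{x_i},\dot u_{x_i+1}\rangle-\langle G_0h_i,h_i\rangle\big)+O(\eta\|h\|^2).$$

Insert (A1), and write $w_-=\tau_++\zeta\tau_-$ and $w_+=\zeta\tau_++\tau_-$. Up to $O(\eta\rho^{N_i})$, the bracket equals
$$dw_-w_+-\frac{d\zeta}{1-\zeta^2}\big(w_-^2+w_+^2-2\zeta w_-w_+\big)=d(1-\zeta^2)\tau_+\tau_-=b_i .$$
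Let $A(t)$ be the matrix (12) with $b_i$ replaced by $b_i+t|b_i|$. We have proved that

$$A(-\eta)\le H\le A(\eta). \tag{A3}$$

For $|t|\le1/2$, all the matrices $A(t)$ have the same inertia. Their eigenvalues are simple, because they are tridiagonal with nonzero off-diagonal entries. Let $A(t)c=\mu c$ with $|c|=1$. Adding the first $i$ rows gives $(b_i+t|b_i|)c_i'=-\mu(c_1+\dots+c_i)$. Therefore
$$0\le\frac{d\mu}{dt}=\sum_i|b_i||c_i'|^2\le2\sqrt m\,|\mu|\sum_i|c_i'|\le4m|\mu| .$$

By (A3) and the min-max principle, $H$ has a simple zero eigenvalue, and its other eigenvalues are $\mu_je^{O(m\eta)}$ with real exponents. If the $b_i$ have a common sign, then $A(t)=(1\pm t)A$, and the factor $m$ can be omitted.

**Step 4. The matrix $F'(0)$.** We have $L(\lambda)\Phi=L\Phi+2\lambda\dot\Phi+\lambda^2\Phi$. Moreover $S(\lambda)\Phi=0$, $\Phi^*S(\lambda)=0$, and $\Phi^*\dot\Phi=0$ by parity. The terms of $\mathcal E$ that contain $L\Phi$ are $O(\eta)$ on the disc, and so are their derivatives at zero. Hence
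$$F'(0)=\Phi^*\Phi+4\dot\Phi^*S(0)\dot\Phi+O(\eta).$$

Let $y^i$ be the copy of $y$ that corresponds to $q^i$, and put $\Psi c=\sum_ic_i\mathbf 1_{I_i}y^i$. By parity, $\Pi\Psi=\Psi$. The $i$th column of $L\Psi+2\dot\Phi$ has norm at most $\eta$ and is supported within one site of $I_i$. So $\|L\Psi+2\dot\Phi\|\le\eta$, and $2S(0)\dot\Phi=-\Psi+O(\eta)$. It follows that
$$F'(0)=\big(\|\dot q\|^2-2\langle y,\ddot q\rangle\big)I+O(\eta)=KI+O(\eta).$$
Cauchy's estimate then gives

$$F'(s)=KI+O(\eta+|s|). \tag{A4}$$

**Step 5. The roots.** Choose $\delta$ and $N_*$ so that $\|F'(s)-KI\|\le|K|/2$ for $|s|\le\delta^2$. Suppose that $(H+F(s))c=0$ with $c\neq0$. Taking imaginary parts gives $\langle(F(s)-F(\bar s))c,c\rangle=0$. Integrating $F'$ from $\bar s$ to $s$ shows that $s$ is real.

For real $s$, each ordered eigenvalue of $K^{-1}(H+F(s))$ increases with slope at least $1/2$. Since $\|H\|\le\eta$, each has exactly one zero, and that zero is $O(\eta)$. By (A4), the zero equals $-(1+O(\eta))$ times the corresponding eigenvalue of $H/K$. The number of branches that vanish at $s$ is $\dim\ker(H+F(s))$. With $s=\lambda^2$, Step 3 completes the proof. ∎

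## Appendix B. Proof of Theorem 3

We first express Hypothesis 4 as an inequality that can be localized.

**Lemma 4.** *Under Hypothesis 4, for each real $\nu\notin p\omega\mathbb Z$ there are a sign $\varsigma$ and constants $c_0,C_0>0$ such that*

$$\varsigma\kappa_\nu(w)+C_0\|L_q(\mathrm i\nu)w\|^2\ge c_0\|w\|^2\qquad\text{for all }w\in X^2. \tag{B1}$$

*Proof.* Let $\varsigma$ be the common sign of the open channels and of $\kappa_\nu$ on the kernel. If there are no open channels and the kernel is trivial, take either sign.

If the claim fails, there are unit vectors $w^l$ with $\varsigma\kappa_\nu(w^l)+l\|L_q(\mathrm i\nu)w^l\|^2<1/l$. By (2), $|\kappa_\nu(w^l)|\le C(1+\|L_q(\mathrm i\nu)w^l\|)$. Hence $L_q(\mathrm i\nu)w^l\to0$, and $w^l$ is bounded in $X^2$. Along a subsequence, $w^l=w+z^l$ with $w\in\ker L_q(\mathrm i\nu)$ and $z^l\rightharpoonup0$ in $X^2$.

Multiplication by $f'(q)-1$ is compact from $X^2$ to $X^0$, so $L_0(\mathrm i\nu)z^l\to0$. This operator is boundedly invertible on the channels that are not open, so that part of $z^l$ tends to zero in $X^2$. On the open channels, $\varsigma(\nu+k\omega)\ge1$. Consequently
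$$1/l>\varsigma\kappa_\nu(w^l)\ge\varsigma\kappa_\nu(w)+\|z^l\|^2-o(1).$$
This forces $w=0$ and $z^l\to0$, which contradicts $\|w^l\|=1$. ∎

By Theorem 2, it suffices to exclude exponents with $\operatorname{Re}\lambda\ne0$ from the compact set
$$\{|\operatorname{Re}\lambda|\le C,\ |\operatorname{Im}\lambda|\le p\omega/2,\ |\lambda|\ge\delta\}.$$
Fix $\lambda_0$ in this set. Let $L_u(\lambda)w=0$, with $\|w\|=1$, $\operatorname{Re}\lambda\neq0$, and $\lambda$ near $\lambda_0$. By (2) and (11),

$$\sum_i\|L_{q^i}(\lambda_0)\chi_iw\|^2\le C\big(|\lambda-\lambda_0|+N^{-1}\big)^2. \tag{B2}$$

If $\operatorname{Re}\lambda_0\ne0$, then $L_q(\lambda_0)$ is invertible. The left side of (B2) is then bounded below by a positive constant.

If $\lambda_0=\mathrm i\nu$, apply (B1) for the copy $q^i$ to $\chi_iw$, and sum over $i$. By (3), $\sum_i\kappa_\nu(\chi_iw)=\kappa_\nu(w)=\nu-\operatorname{Im}\lambda$. Thus
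$$c_0\le|\lambda-\lambda_0|+C\big(|\lambda-\lambda_0|+N^{-1}\big)^2.$$

In both cases we reach a contradiction when $\lambda$ is close to $\lambda_0$ and $N$ is large, with thresholds independent of $m$. A finite cover of the compact set completes the proof. ∎

## Appendix C. Proof of Theorem 4

We use an elementary fact about the norm of $\mathcal W$. Suppose that a sequence of operator kernels is bounded by $Cr^{|l|}$ and tends to zero for each fixed $(n,l)$. Then the operators tend to zero in norm on $\mathcal W$. In particular, $G_{\mathrm i\nu}a$ is continuous in $\nu$, the regular set is open, and $\Gamma$ is continuous on it.

A half-period shift conjugates $R^\pm$ by $\operatorname{diag}((-1)^{k_1},(-1)^{k_2})$. This diagonal factor can be absorbed into the matrix $\Theta$ below. A sign change does not affect $a$. We may therefore write the proof for two unmodified copies, centered at $0$ and $N$.

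**Step 1. Reduction to a determinant.** Let $x=\lfloor N/2\rfloor$ and $a^u=f'(u)-1$. Put
$$a^1_l=a^u_l\mathbf 1_{l\le x},\qquad a^2_l=a^u_{l+N}\mathbf 1_{l+N>x}.$$
By (10), both are bounded by $Cr^{|l|}$ and tend to $a_l$ as $N\to\infty$. For $\operatorname{Re}\lambda>0$, consider the following system on $\mathcal W^2$:

$$\begin{aligned}
w^1_n+(G_\lambda a^1w^1)_n+\mathbf 1_{n\le x}\sum_lG_\lambda(n-N-l)a^2_lw^2_l&=0,\\
w^2_n+(G_\lambda a^2w^2)_n+\mathbf 1_{n+N>x}\sum_lG_\lambda(n+N-l)a^1_lw^1_l&=0.
\end{aligned} \tag{C1}$$

Given a solution, set $w_n=w^1_n$ for $n\le x$ and $w_n=w^2_{n-N}$ for $n>x$. Then $w=-G_\lambda a^uw$, so $w\in\ker L_u(\lambda)$. Conversely, (C1) recovers $w^1$ and $w^2$ from any such $w$. Thus (C1) has a nonzero solution exactly when $\lambda$ is an exponent.

Let $(N,\lambda)\to(\infty,\mathrm i\nu_0)$ with $\operatorname{Re}\lambda>0$, and put $\Xi=Z(\lambda)^N$, so that $\|\Xi\|\le1$. In the cross terms of (C1), the channels that are not open tend to zero. By (5) and the fact above, the operator in (C1) has the form
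$$Q_N(\lambda)-\begin{pmatrix}0&U^+\Xi B^-\\U^-\Xi B^+&0\end{pmatrix},\qquad Q_N(\lambda)\to\operatorname{diag}(I+G_{\mathrm i\nu_0}a,\ I+G_{\mathrm i\nu_0}a)$$
in norm. Here $U^\pm$ and $B^\pm$ are evaluated at $\nu_0$.

The operator $Q_N$ is analytic in $\lambda$, and it is invertible for $N$ large and $\lambda$ near $\mathrm i\nu_0$. The second term factors through $\mathbb C^4$. The unstable exponents near $\mathrm i\nu_0$ are therefore the zeros of an analytic $4\times4$ determinant $\mathcal D_N(\lambda)$. By (15),

$$\mathcal D_N(\lambda)=\mathcal P\big(Z(\lambda)^N\big)+o(1),\qquad\mathcal P(\Xi)=\det(I-R^+\Xi R^-\Xi). \tag{C2}$$

**Step 2. Proof of (b).** If $\Gamma(\nu_0)<1$, then $(R^+\Theta R^-\Theta)^l\to0$ as $l\to\infty$, uniformly in $\Theta$ by compactness. By the maximum principle in each diagonal entry, the same holds with $\Theta$ replaced by any diagonal $\Xi$ with $\|\Xi\|\le1$. So $|\mathcal P|$ has a positive lower bound on this compact set, and (C2) proves (b).

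**Step 3. Zeros of the limiting determinant.** Assume that $\Gamma(\nu_0)>1$. Differentiating (4) gives $(\log\zeta_{k_j})'(\mathrm i\nu_0)=-1/v_j$. Here $v_j=v(|\nu_0+k_j\omega|)>0$ is the group speed, with
$$v(\varpi)^2=\frac{(\varpi^2-1)(1+4d-\varpi^2)}{4\varpi^2}.$$
The two frequencies have the fixed sum $\varpi_*=(k_1-k_2)\omega>0$. The rational function $v(\varpi)^2/v(\varpi_*-\varpi)^2$ has a pole at zero, so it is not constant. After moving $\nu_0$ slightly, we may assume that $v_1/v_2$ is irrational.

For a diagonal unitary $\Theta$, define
$$J(z)=\operatorname{diag}(e^{-z/v_1},e^{-z/v_2}),\qquad F_\Theta(z)=\mathcal P(\Theta J(z)).$$
This function is entire and tends to $1$ as $\operatorname{Re}z\to\infty$. We claim that every $F_\Theta$ has a zero with $\operatorname{Re}z>0$.

Let $\Theta_0$ attain $\Gamma(\nu_0)$. As $z$ runs from $0$ to $+\infty$, the spectral radius of $R^+\Theta_0J(z)R^-\Theta_0J(z)$ passes continuously from $\Gamma(\nu_0)$ to zero. At some $z_0>0$, this matrix has an eigenvalue of modulus one. Multiplying $\Theta_0$ by a scalar phase makes that eigenvalue equal to $1$, so that $F_{\Theta_0}(z_0)=0$.

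For any other $\Theta$, Kronecker's theorem gives real numbers $t_l$ with $\Theta J(\mathrm it_l)\to\Theta_0$. Then $F_\Theta(z+\mathrm it_l)\to F_{\Theta_0}(z)$ locally uniformly, and Hurwitz's theorem proves the claim.

**Step 4. Proof of (a).** We show that there is an integer $M$ with the following property. Whenever $N\ge M$ and $|\nu-\nu_0|\le1/M$, there is an exponent

$$\lambda=\mathrm i\nu+z/N,\qquad\operatorname{Re}z\ge1/M,\quad|z|\le M. \tag{C3}$$

If not, there are $N_M\to\infty$ and $\nu_M\to\nu_0$ for which no exponent has the form (C3). Along a subsequence, the unitary matrices $Z(\mathrm i\nu_M)^{N_M}$ converge to some $\Theta$. Taylor expansion of $\log\zeta_{k_j}$ gives $Z(\mathrm i\nu_M+z/N_M)^{N_M}\to\Theta J(z)$. By (C2),
$$\mathcal D_{N_M}(\mathrm i\nu_M+z/N_M)\to F_\Theta(z)$$
locally uniformly on $\operatorname{Re}z>0$. By Step 3 and Hurwitz's theorem, the left side has a zero in a fixed compact subset of this half-plane for all large $M$ in the subsequence. This is a contradiction.

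Finally, apply (C3) at values of $\nu$ spaced $3M/N$ apart in a small fixed interval about $\nu_0$. This gives at least $N/C$ distinct multipliers with the stated growth rates. ∎

## References

1. R. S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, *Nonlinearity* 7 (1994), 1623–1643.
2. S. Aubry, Breathers in nonlinear lattices: existence, linear stability and quantization, *Physica D* 103 (1997), 201–250.
3. J. F. R. Archilla, J. Cuevas, B. Sánchez-Rey and A. Alvarez, Demonstration of the stability or instability of multibreathers at low coupling, *Physica D* 180 (2003), 235–255.
4. V. Koukouloyannis and P. G. Kevrekidis, On the stability of multibreathers in Klein–Gordon chains, *Nonlinearity* 22 (2009), 2269–2285.
5. D. Pelinovsky and A. Sakovich, Multi-site breathers in Klein–Gordon lattices: stability, resonances and bifurcations, *Nonlinearity* 25 (2012), 3423–3451.
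6. R. Parker, J. Cuevas-Maraver, P. G. Kevrekidis and A. Aceves, Revisiting multi-breathers in the discrete Klein-Gordon equation: a spatial dynamics approach, arXiv:2204.11349.
7. B. Sandstede, Stability of multiple-pulse solutions, *Trans. Amer. Math. Soc.* 350 (1998), 429–472.
8. R. Parker, P. G. Kevrekidis and B. Sandstede, Existence and spectral stability of multi-pulses in discrete Hamiltonian lattice systems, arXiv:1910.11864.
9. G. Arioli and H. Koch, Some breathers and multi-breathers for FPU-type chains, arXiv:1809.04311.
10. B. Ruan, J. M. Hughes and J. J. Bramburger, Stability of localized solutions to lattice dynamical systems, arXiv:2605.12605.
11. J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973), 251–270.
12. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987.
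13. H. Langer, A. Markus and V. Matsaev, Locally definite operators in indefinite inner product spaces, *Math. Ann.* 308 (1997), 405–424.
14. J. L. Marín and S. Aubry, Finite size effects on instabilities of discrete breathers, *Physica D* 119 (1998), 163–174.
15. T. Cretegny, S. Aubry and S. Flach, 1D phonon scattering by discrete breathers, *Physica D* 119 (1998), 73–87.
16. B. Sandstede and A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, *Physica D* 145 (2000), 233–277.
17. S. Corley and T. Jacobson, Black hole lasers, *Phys. Rev. D* 59 (1999), 124011.
18. J. Cuevas-Maraver, P. G. Kevrekidis and D. E. Pelinovsky, Nonlinear instabilities of multi-site breathers in Klein–Gordon lattices, *Stud. Appl. Math.* 137 (2016), 214–237.
19. P. G. Kevrekidis, J. Cuevas-Maraver and D. E. Pelinovsky, Energy criterion for the spectral stability of discrete breathers, *Phys. Rev. Lett.* 117 (2016), 094101.
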